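\documentclass[10pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathtt{I}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{prob}{Problem}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]

\begin{document}
\title{The Sharp Threshold for Matrix Completion with Deterministic Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the missing entries of a matrix follow a fixed pattern, the relative condition number $\gamma\in[0,1]$ of Liu, Liu, Yuan and Wang measures how much of the row and column spaces is observed. Their main recovery theorem states that nuclear norm minimization is exact when $\gamma>0.75$. We show that the optimal threshold for recovery is $1/2$, for every rank. An explicit semidefinite program, which is given neither the rank nor $\gamma$, recovers every matrix with $\gamma>1/2$, and no method can do so for $\gamma=1/2$. Its worst-case error under noise is optimal up to an absolute constant. A new program is needed, because the $0.75$ theorem is false: there are matrices with $\gamma$ arbitrarily close to $1$ that minimize neither the nuclear norm, nor the rank, nor any Schatten quasi-norm. For the nuclear norm itself, we prove that the threshold is $1/2$ at rank one and lies between $1-3r^{-0.228}$ and $1-1/(3\sqrt r)$ at rank $r$.
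\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} entries missing from a data matrix are often determined by the way the data were collected: a sensor fails, a tracked point is occluded, or the future has not yet arrived. A recovery guarantee for such data has to hold for the pattern that actually occurred. This leads to the following problem.

\begin{prob}[Deterministic Matrix Completion]\label{pb:mc}
An unknown matrix $L_0\in\R^{m\times n}$ of unknown rank is observed on a fixed set $\Omega$ of positions. Find the weakest conditions on the pair $(L_0,\Omega)$ under which $L_0$ can be recovered, and an efficient method that recovers it.
\end{prob}

For random $\Omega$, Cand\`es and Recht~\cite{CR} showed that a low-rank incoherent matrix is the solution of
\begin{align}\label{eq:nn}
\min_L\|L\|_*,\quad\textrm{s.t.}\quad[L]_{ij}=[L_0]_{ij},\ \forall(i,j)\in\Omega,
\end{align}
and order-optimal sample sizes for this program have recently been obtained~\cite{Yan,Hariri}. For fixed $\Omega$ the results are of several kinds. Algebraic conditions~\cite{KTT,PBN} decide the completability of generic matrices. Program~\eqref{eq:nn} is exact for incoherent matrices when the sampling graph has good spectral properties~\cite{BJ,BV,LMSH}, or when each row and column has few erasures~\cite{CJSC}. Chatterjee~\cite{Cha} characterized the patterns that permit approximate completion asymptotically. Cosse and Demanet~\cite{CD} solved the rank-one case by a Lasserre relaxation.

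The closest work to ours is that of Liu, Liu, Yuan and Wang~\cite{LLYW}. Building on the \emph{isomeric condition} of~\cite{LLY}, they introduced the \emph{relative condition number} $\gamma$, which applies to every matrix and every pattern and has since been used for forecasting and tensor completion~\cite{LZ,Li}. Their Theorem~4.2 states that~\eqref{eq:nn} recovers any isomeric $L_0$ with $\gamma>0.75$. For $\gamma>0.5$ they obtain only local optimality of $L_0$ in two nonconvex programs. We know of no later improvement of these thresholds for general matrices.

This paper determines exactly what $\gamma$ guarantees.
\begin{itemize}
\item A semidefinite program recovers $L_0$ whenever $\gamma>1/2$, whatever its rank, coherence and singular values (Theorem~\ref{thm:main}). The threshold is optimal over all methods (Theorem~\ref{thm:id}), and the error under noise is optimal up to a constant (Theorem~\ref{thm:stable}).
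\item Theorem~4.2 of~\cite{LLYW} is false, and it stays false if $0.75$ is replaced by any constant below $1$ (Theorem~\ref{thm:fail}). Thus the rank-free guarantee sought there cannot come from~\eqref{eq:nn}.
\item Program~\eqref{eq:nn} is exact if $\gamma>1-1/(3\sqrt{r_0})$, where $r_0$ is the rank, and if $\gamma>1/2$ when $r_0=1$ (Theorem~\ref{thm:nn}).
\end{itemize}
For~\eqref{eq:nn}, the tolerable value of $1-\gamma$ therefore decays like a power of the rank. We do not determine the exponent: our bounds on it are $0.228$ and $0.5$.

Our starting point is the tangent space estimate of~\cite[Lemma~5.11]{LLYW}. We convert it into a convex program by the general principle that a low-degree proof of identifiability yields an algorithm~\cite{RSS}. Relaxing a projection matrix and lifting rows to second moments are known devices in low-rank optimization~\cite{BCP,CP}. What is new in our program is the family of constraints~\eqref{eq:c3}, which replaces the usual rank constraint or penalty and makes the relaxation exact.

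\section{Summary of Main Notations}
Let $S$ be the complement of $\Omega$, that is, the set of missing positions. We write $S_i=\{j:(i,j)\in S\}$ and $S^j=\{i:(i,j)\in S\}$, and define $\Omega_i$ and $\Omega^j$ likewise. The operators $\mathcal P_\Omega$ and $\mathcal P_S$ keep the entries in $\Omega$ and $S$, respectively, and set the others to zero. The data form a matrix $Y$ supported on $\Omega$. A \emph{completion} is any $L$ with $\mathcal P_\Omega(L)=Y$.

The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\|\cdot\|_2$ is the Euclidean norm. The submatrix of $M$ with rows $\omega_1$ and columns $\omega_2$ is $[M]_{\omega_1,\omega_2}$. For a subspace $U$, $P_U$ is the orthogonal projection onto $U$ and $P_U^\bot=\Id-P_U$. The target $L_0\neq0$ has rank $r_0$ and skinny SVD $U_0\Sigma_0V_0^T$. The letters $U_0$ and $V_0$ also denote its column and row spaces. Its coherence $\mu_0$ is the least number such that the rows of $U_0$ and $V_0$ have squared norms at most $\mu_0r_0/m$ and $\mu_0r_0/n$, respectively.

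\section{Identifiability Conditions}
\subsection{Relative Condition Number}
It is convenient to define the quantity of~\cite{LLYW} for subspaces.

\begin{defn}\label{def:gamma}
For a subspace $U\subseteq\R^m$, let $\gamma_\Omega(U)$ be the largest $g\in[0,1]$ such that
\begin{align*}
\sum_{i\in\Omega^j}[u]_i^2\geq g\|u\|_2^2,\quad\forall u\in U,\ \forall j.
\end{align*}
For $V\subseteq\R^n$, define $\gamma_{\Omega^T}(V)$ in the same way with the sets $\Omega_i$. For a matrix $L$ with column space $U$ and row space $V$, put $\gamma_\Omega(L)=\gamma_\Omega(U)$, $\gamma_{\Omega^T}(L^T)=\gamma_{\Omega^T}(V)$, and let $\gamma(L)$ be the smaller of the two.
\end{defn}

The number $\gamma(L_0)$ is positive exactly when $L_0$ is $\Omega/\Omega^T$-isomeric. In that case it equals the number $\gamma_{\Omega,\Omega^T}(L_0)$ of~\cite{LLYW}, by Lemma~5.4 there. So isomerism need not be assumed separately.

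\subsection{The Identifiability Threshold}
A hypothesis on $L_0$ can support a recovery guarantee only if no two completions of the same data satisfy it. The next theorem locates the boundary.

\begin{theo}\label{thm:id}
The following hold.
\begin{itemize}
\item[1.] For any $\Omega$ and $Y$, at most one completion $L$ satisfies $\gamma_\Omega(L)+\gamma_{\Omega^T}(L^T)>1$.
\item[2.] For any $a,b>0$ with $a+b<1$, there are $\Omega$ and $Y$ with infinitely many completions $L$, all of the same rank, such that $\gamma_\Omega(L)\geq a$ and $\gamma_{\Omega^T}(L^T)\geq b$.
\item[3.] For every $r\geq1$, there are $\Omega$ and $Y$ with two completions of rank $r$, coherence $1$ and $\gamma=1/2$.
\end{itemize}
\end{theo}

The completion singled out by the first claim need not have the lowest rank, as Theorem~\ref{thm:fail} will show. We therefore search for it directly.

\section{Theories and Methods}
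\subsection{Convex Matrix Completion}
Fix $a\in(0,1]$; the default is $a=1/2$. The variables of our program are:
\begin{itemize}
\item a matrix $Z\in\R^{m\times n}$ supported on $S$, with rows $z_i^T$;
\item symmetric matrices $W_1,\cdots,W_m\in\R^{n\times n}$, with $W_i$ supported on $S_i\times S_i$;
\item a symmetric matrix $K$ of order $m+n$.
\end{itemize}
Put
\begin{align*}
H=\begin{bmatrix}\Id&Z\\Z^T&\sum_iW_i\end{bmatrix},\quad
B=\begin{bmatrix}Y\\\Id\end{bmatrix},\quad
J_j=S^j\cup\{m+j\}.
\end{align*}
The program is
\begin{subequations}\label{eq:sdp}
\begin{align}
\min\quad&f=\tr(B^TKB),\\
\textrm{s.t.}\quad&W_i\succeq z_iz_i^T,\quad i=1,\cdots,m,\label{eq:c1}\\
&0\preceq K\preceq H,\label{eq:c2}\\
&[K-aH]_{J_j,J_j}\succeq0,\quad j=1,\cdots,n,\label{eq:c3}
\end{align}
\end{subequations}
and its estimate is $\hat L=Y+Z$. By Schur complements,~\eqref{eq:c1} is a linear matrix inequality, so~\eqref{eq:sdp} is a semidefinite program.

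The intended solution is $H=C^TC$ and $K=C^TP_U^\bot C$, where $C=[\Id,Z]$ and $U$ is a candidate column space. Then $f=\|P_U^\bot\hat L\|_F^2$ measures the failure of $\hat L$ to fit $U$, and~\eqref{eq:c3} expresses $\gamma_\Omega(U)\geq a$. Our main theorem says that relaxing these relations to~\eqref{eq:sdp} loses nothing.

\begin{theo}\label{thm:main}
Let $Y=\mathcal P_\Omega(L_0)$. If
\begin{align*}
1-\gamma_{\Omega^T}(L_0^T)<a\leq\gamma_\Omega(L_0),
\end{align*}
then~\eqref{eq:sdp} attains the value $0$, and every minimizer has $\hat L=L_0$. In particular, the program with $a=1/2$ recovers every $L_0$ with $\gamma(L_0)>1/2$.
\end{theo}

A suitable $a$ exists exactly when $\gamma_\Omega(L_0)+\gamma_{\Omega^T}(L_0^T)>1$. So the program covers the whole range of the first claim of Theorem~\ref{thm:id}.

As an illustration, suppose that at most a fraction $\tau$ of each row and column is missing. Then $\gamma(L_0)\geq1-\tau\mu_0r_0$, as in~\cite[Theorem~3.4]{LLYW}, so recovery is exact for $\tau<1/(2\mu_0r_0)$. The constant $2$ cannot be lowered, because the example proving the third claim of Theorem~\ref{thm:id} has $\tau=1/(2r)$.

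\subsection{Noisy and Approximately Low-Rank Data}
The same program handles noise without being told the noise level.

\begin{theo}\label{thm:stable}
The following hold.
\begin{itemize}
\item[1.] Let $L$ be any completion of $Y$. Let $U$ and $V$ be any subspaces with $\gamma_\Omega(U)\geq a$ and $\kappa:=a+\gamma_{\Omega^T}(V)-1>0$. Then~\eqref{eq:sdp} has a minimizer, and every feasible point whose value is within $\eta^2$ of the minimum ($\eta\geq0$) satisfies
\begin{align*}
\|\hat L-L\|_F\leq\frac{\|P_U^\bot L\|_F+\|LP_V^\bot\|_F+\eta}{\sqrt\kappa}.
\end{align*}
\item[2.] If $\gamma=\gamma(L_0)>1/2$ and $\|Y-\mathcal P_\Omega(L_0)\|_F\leq\delta$, then every minimizer for $a=1/2$ satisfies
\begin{align*}
\|\hat L-L_0\|_F\leq\frac{3\delta}{\sqrt{2\gamma-1}}.
\end{align*}
\item[3.] For any $\gamma\in(1/2,1)$ and $\delta>0$, every estimator has error at least $\delta\sqrt{\gamma/(2\gamma-1)}$ on some instance as in the second claim.
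\end{itemize}
\end{theo}

The last two bounds differ by a factor of at most $3\sqrt2$.

\subsection{Nuclear Norm Minimization}
We now show that the usual surrogates for the rank cannot replace~\eqref{eq:sdp}. Let
\begin{align*}
\alpha=\log_2(4-2\sqrt2)=0.2284\cdots.
\end{align*}

\begin{theo}\label{thm:fail}
Let $d\geq1$ and $\ell\geq d/\alpha$ be integers. There are a $\pm1$ matrix $L_0$ of order $2^{\ell+d}$, rank $2^\ell$ and coherence $1$, a set $\Omega$ with $\gamma(L_0)=1-2^{-d}$, and another completion $L_1$ of $\mathcal P_\Omega(L_0)$, whose singular values satisfy
\begin{align*}
\sum_i\varphi(\sigma_i(L_1))<\sum_i\varphi(\sigma_i(L_0))
\end{align*}
for every concave $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi>0$ elsewhere. In particular, $L_1$ has smaller rank, smaller nuclear norm and smaller Schatten-$q$ quasi-norm for all $0<q<1$.
\end{theo}

Any $d\geq3$ contradicts~\cite[Theorem~4.2]{LLYW}. The proof given there bounds the operator $(\mathcal P_{T_0}\mathcal P_\Omega\mathcal P_{T_0})^{-1}\mathcal P_{T_0}\mathcal P_\Omega\mathcal P_{T_0}^\bot$ in the norm induced by $\|\cdot\|_F$, and then uses that bound to compare nuclear norms. This step is invalid.

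Our example does not contradict the local optimality statements in~\cite[Theorems~4.4 and~4.5]{LLYW}, but it shows that they cannot be made global. Minimizing those two objectives over the factorizations of a matrix gives its nuclear norm and $\frac32\sum_i\sigma_i^{2/3}$, respectively, and $L_1$ beats $L_0$ in both while having lower rank.

A correct guarantee for~\eqref{eq:nn} must depend on the rank.

\begin{theo}\label{thm:nn}
Let $\epsilon=1-\gamma(L_0)<1/2$. If $r_0=1$, or if
\begin{align}\label{eq:nncond}
\epsilon\sqrt{r_0}\left(1+2\sqrt{\frac{\epsilon}{1-2\epsilon}}\right)<1,
\end{align}
then $L_0$ is the unique minimizer of~\eqref{eq:nn}. Condition~\eqref{eq:nncond} holds whenever $\epsilon<1/(3\sqrt{r_0})$.
\end{theo}

Let $\epsilon_*(r)$ be the supremum of those $\epsilon\leq1$ for which~\eqref{eq:nn} recovers every $L_0$ of rank at most $r$ with $\gamma(L_0)>1-\epsilon$. Theorems~\ref{thm:id}, \ref{thm:fail} and~\ref{thm:nn} give
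\begin{align}\label{eq:eps}
\epsilon_*(1)=\frac12,\qquad\frac1{3\sqrt r}\leq\epsilon_*(r)\leq\frac3{r^{\alpha}}.
\end{align}
The upper bound is trivial for $r<32$. For $r\geq32$, take $\ell=\lfloor\log_2r\rfloor$ and $d=\lfloor\alpha\ell\rfloor\geq1$, so that $2^{-d}<2^{1+\alpha}r^{-\alpha}$.

\subsection{Solving the Program}
Program~\eqref{eq:sdp} has $m+n+2$ matrix inequalities, each of order at most $m+n$, and the observed values enter only through the objective. If column $j$ is fully observed, then row and column $m+j$ of $H$ and $K$ vanish and can be deleted. After this deletion, for $a<1$, the point with $Z=0$, $[W_i]_{S_i,S_i}=\Id$ and $K=\frac{1+a}2H$ is strictly feasible. Under Theorem~\ref{thm:main}, the minimizer built in Lemma~\ref{lem:witness} has $\sum_i\tr(W_i)\leq\|L_0\|_F^2\leq\|Y\|_F^2/a$, so the search can be confined to a known bounded set. For rational data, standard methods~\cite{GLS} then find an $\eta^2$-optimal point in time polynomial in the input length and $\log(1/\eta)$. Its estimate is within $\eta/\sqrt\kappa$ of $L_0$ by Theorem~\ref{thm:stable}.

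If only $\gamma_\Omega(L_0)+\gamma_{\Omega^T}(L_0^T)>1$ is known, one can bisect on $a$. The feasible set shrinks as $a$ grows, and the value $0$ is attained for $a\leq\gamma_\Omega(L_0)$. By Lemma~\ref{lem:error}, any point of value $0$ with $a>1-\gamma_{\Omega^T}(L_0^T)$ has $\hat L=L_0$.

\section{Mathematical Proofs}
\subsection{Basic Lemmas}
The first lemma is a form of~\cite[Lemmas~5.9 and~5.11]{LLYW} in which the two subspaces need not come from the same matrix.

\begin{lemm}\label{lem:basic}
Let $\gamma_\Omega(U)\geq a$ and $\gamma_{\Omega^T}(V)\geq b$.
\begin{itemize}
\item[1.] If $x$ is supported on some $S^j$, then $\|P_Ux\|_2^2\leq(1-a)\|x\|_2^2$. If $y$ is supported on some $S_i$, then $\|P_Vy\|_2^2\leq(1-b)\|y\|_2^2$.
\item[2.] If $\Delta$ is supported on $S$, then
\begin{align*}
\|P_U^\bot\Delta P_V^\bot\|_F^2\geq(a+b-1)\|\Delta\|_F^2.
\end{align*}
\end{itemize}
\end{lemm}
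\begin{proof}
Let $u=P_Ux$. Then
\begin{align*}
\|u\|_2^2=\langle u,x\rangle\leq\|[u]_{S^j}\|_2\|x\|_2\leq\sqrt{1-a}\,\|u\|_2\|x\|_2,
\end{align*}
and the same argument applies to $y$. For the second claim, use the orthogonal decomposition
\begin{align*}
\Delta=P_U\Delta+P_U^\bot\Delta P_V+P_U^\bot\Delta P_V^\bot.
\end{align*}
The first claim, applied to the columns and rows of $\Delta$, bounds the squared norms of the first two terms by $(1-a)\|\Delta\|_F^2$ and $(1-b)\|\Delta\|_F^2$.
\end{proof}

The next lemma is the standard subgradient criterion~\cite{CR}. We write $M^\bot=P_{U_0}^\bot MP_{V_0}^\bot$.

\begin{lemm}\label{lem:subgrad}
If $|\langle U_0V_0^T,\Delta\rangle|<\|\Delta^\bot\|_*$ for every nonzero $\Delta$ supported on $S$, then $L_0$ is the unique minimizer of~\eqref{eq:nn}.
\end{lemm}
\begin{proof}
Choose $R=R^\bot$ with $\|R\|\leq1$ and $\langle R,\Delta\rangle=\|\Delta^\bot\|_*$. Since $\|U_0V_0^T+R\|\leq1$,
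\begin{align*}
\|L_0+\Delta\|_*&\geq\langle U_0V_0^T+R,L_0+\Delta\rangle\\
&=\|L_0\|_*+\langle U_0V_0^T,\Delta\rangle+\|\Delta^\bot\|_*>\|L_0\|_*.\qedhere
\end{align*}
\end{proof}

\subsection{Critical Lemmas}
The first of these lemmas provides a good feasible point.

\begin{lemm}\label{lem:witness}
Let $L$ be a completion of $Y$ and let $\gamma_\Omega(U)\geq a$. Then~\eqref{eq:sdp} has a feasible point with $\hat L=L$ and $f=\|P_U^\bot L\|_F^2$.
\end{lemm}
\begin{proof}
Take $Z=L-Y$, $W_i=z_iz_i^T$, $C=[\Id,Z]$ and $K=C^TP_U^\bot C$. Then $H=C^TC$, so~\eqref{eq:c1} and~\eqref{eq:c2} hold. If $y\in\R^{m+n}$ is supported on $J_j$, then $x=Cy$ is supported on $S^j$. By Lemma~\ref{lem:basic},
\begin{align*}
y^TKy=\|P_U^\bot x\|_2^2\geq a\|x\|_2^2=a\,y^THy,
\end{align*}
which is~\eqref{eq:c3}. Finally $CB=L$, so $f=\|P_U^\bot L\|_F^2$.
\end{proof}

The second shows that the objective controls the error at \emph{every} feasible point.

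\begin{lemm}\label{lem:error}
Let $L$ be a completion of $Y$, let $V\subseteq\R^n$ be a subspace, and put $b=\gamma_{\Omega^T}(V)$. If $a+b>1$, then every feasible point of~\eqref{eq:sdp} satisfies
\begin{align*}
\|\hat L-L\|_F^2+\sum_i\tr(W_i-z_iz_i^T)\leq\frac{\big(\sqrt f+\|LP_V^\bot\|_F\big)^2}{a+b-1}.
\end{align*}
\end{lemm}
\begin{proof}
Let $X=L-Y$. It is supported on $S$, and we denote its rows by $x_i^T$. Define
\begin{align*}
\Gamma=\begin{bmatrix}-X\\\Id\end{bmatrix},\quad D=\Gamma^TH\Gamma,\quad E=\Gamma^TK\Gamma.
\end{align*}
By~\eqref{eq:c2}, $0\preceq E\preceq D$. Expanding the product gives $D=\sum_iD_i$, where
\begin{align*}
D_i=(z_i-x_i)(z_i-x_i)^T+(W_i-z_iz_i^T).
\end{align*}
Thus $\tr(D)$ is the left side of the claimed inequality.

We first use the columns. The $j$th column of $\Gamma$ is supported on $J_j$, so~\eqref{eq:c3} gives $[E]_{jj}\geq a[D]_{jj}$. Hence
\begin{align}\label{eq:col}
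\tr(E)\geq a\,\tr(D).
\end{align}

We next use the rows. By~\eqref{eq:c1}, $D_i$ is positive semidefinite. It is supported on $S_i\times S_i$, so it is a sum of matrices $yy^T$ with $y$ supported on $S_i$. Lemma~\ref{lem:basic} gives $\tr(P_VD_i)\leq(1-b)\tr(D_i)$. Hence
\begin{align}\label{eq:row}
\tr(P_VE)\leq\tr(P_VD)\leq(1-b)\tr(D).
\end{align}
Subtracting~\eqref{eq:row} from~\eqref{eq:col} yields
\begin{align}\label{eq:key}
(a+b-1)\tr(D)\leq\tr(P_V^\bot E)=\|K^{1/2}\Gamma P_V^\bot\|_F^2.
\end{align}

It remains to bound the right side. We have
\begin{align*}
\Gamma P_V^\bot=BP_V^\bot-N,\quad\textrm{where}\quad N=\begin{bmatrix}LP_V^\bot\\0\end{bmatrix}.
\end{align*}
Here $\|K^{1/2}BP_V^\bot\|_F\leq\|K^{1/2}B\|_F=\sqrt f$. Since $K\preceq H$ and the upper left block of $H$ is $\Id$, we also have $\|K^{1/2}N\|_F\leq\|LP_V^\bot\|_F$. The triangle inequality and~\eqref{eq:key} finish the proof.
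\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}}
\begin{proof}
Suppose that two completions $L$ and $L'$ satisfy the inequality in the first claim. Adding the two inequalities, and exchanging $L$ and $L'$ if necessary, we get $\gamma_\Omega(L)+\gamma_{\Omega^T}(L'^T)>1$. Let $U$ be the column space of $L$ and $V$ the row space of $L'$. The matrix $\Delta=L-L'$ is supported on $S$ and satisfies $P_U^\bot\Delta P_V^\bot=0$. Lemma~\ref{lem:basic} gives $\Delta=0$.

For the second claim, choose $\beta\in(b,1-a)$ such that $\beta k$ is an integer for some power of two $k$. Let $P$ be the projection onto the span of $\beta k$ columns of a Hadamard matrix of order $k$. All diagonal entries of $P$ equal $\beta$. Let
\begin{align*}
L_t=\begin{bmatrix}t\Id&P\\\Id-P&0\end{bmatrix},\quad S=\{(i,i):1\leq i\leq k\}.
\end{align*}
The matrices $L_t$ agree on $\Omega$. The column space of $L_t$ is the orthogonal sum of $\{[x;0]:Px=x\}$ and $\{[ty;y]:Py=0\}$, so $L_t$ has rank $k$. The projection onto this space has upper left block $P+\frac{t^2}{1+t^2}(\Id-P)$. Each column has at most one missing entry, so $1-\gamma_\Omega(L_t)$ is the common diagonal entry of this block. Transposition exchanges $P$ and $\Id-P$. Therefore
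\begin{align*}
\gamma_\Omega(L_t)=\frac{1-\beta}{1+t^2},\qquad\gamma_{\Omega^T}(L_t^T)=\frac\beta{1+t^2}.
\end{align*}
These exceed $a$ and $b$ for all small $t$.

For the third claim, let $Q_\pm=\mathrm{diag}(\pm1,1,\cdots,1)$ have order $r$, and let
\begin{align*}
L_\pm=\begin{bmatrix}\Id&Q_\pm\\Q_\pm&\Id\end{bmatrix},\quad S=\{(1,r+1),(r+1,1)\}.
\end{align*}
These matrices agree on $\Omega$. Each $L_\pm/2$ is an orthogonal projection of rank $r$ with all diagonal entries $1/2$. So the coherence is $1$ and $\gamma(L_\pm)=1/2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stable}}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:witness}, the feasible set contains a point of value $\|P_U^\bot L\|_F^2$. By Lemma~\ref{lem:error}, $Z$ and the $W_i$ are bounded on each sublevel set of $f$, and then so is $K$ by~\eqref{eq:c2}. The feasible set is closed, so the minimum is attained. An $\eta^2$-optimal point has $\sqrt f\leq\|P_U^\bot L\|_F+\eta$, and Lemma~\ref{lem:error} gives the first claim.

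For the second claim, let $N=Y-\mathcal P_\Omega(L_0)$ and apply the first claim with $L=L_0+N$, $U=U_0$ and $V=V_0$. Both $\|P_U^\bot L\|_F$ and $\|LP_V^\bot\|_F$ are at most $\delta$, and $\kappa\geq\gamma-1/2$. Since $\hat L-L$ and $N$ have disjoint supports,
\begin{align*}
\|\hat L-L_0\|_F^2\leq\frac{8\delta^2}{2\gamma-1}+\delta^2\leq\frac{9\delta^2}{2\gamma-1}.
\end{align*}

For the third claim, choose $s>0$ with $\gamma=(1+s^2)/(2+s^2)$. Let
\begin{align*}
u_\pm=[1;\pm1;s],\quad L_\pm=u_\pm u_\pm^T,\quad S=\{(1,2),(2,1)\}.
\end{align*}
Then $\gamma(L_\pm)=\gamma$, $\|L_+-L_-\|_F^2=8(1+s^2)$ and $\|\mathcal P_\Omega(L_+-L_-)\|_F^2=8s^2$. The data $Y=\mathcal P_\Omega(L_++L_-)/2$ are at distance $\sqrt2s$ from both $\mathcal P_\Omega(L_\pm)$. Any estimate is at distance at least $\sqrt{2(1+s^2)}$ from one of $L_\pm$. The ratio of these distances is $\sqrt{1+s^2}/s=\sqrt{\gamma/(2\gamma-1)}$. Rescaling gives any $\delta$.
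\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=L_0$, $U=U_0$ and $V=V_0$. The objective is nonnegative, so Lemma~\ref{lem:witness} shows that its minimum is $0$. Since $L_0P_{V_0}^\bot=0$, Lemma~\ref{lem:error} shows that $f=0$ forces $\hat L=L_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}\label{sec:fail}
\begin{proof}
Fix a matrix $A\in\F_2^{d\times\ell}$, to be chosen at the end. Index the rows by pairs $(x,s)\in\F_2^\ell\times\F_2^d$ and the columns by pairs $(y,t)$ from the same set. Write $x\circ y$ for the entrywise product. Define
\begin{align*}
&[L_0]_{(x,s),(y,t)}=(-1)^{x\cdot y},\\
&S=\{((x,s),(y,t)):s+t=A(x\circ y)\},\\
&L_1=L_0-2^d\,\mathcal P_S(L_0).
\end{align*}
Clearly $L_1$ agrees with $L_0$ on $\Omega$.

The matrix $[(-1)^{x\cdot y}]$ is invertible, so the column space of $L_0$ consists of all functions of $x$ alone. Thus $L_0$ has rank $2^\ell$. In any column, and for any $x$, exactly one of the $2^d$ values of $s$ is missing. Every vector in the column space therefore has exactly the fraction $1-2^{-d}$ of its squared norm on $\Omega^j$. Both $L_0$ and $S$ are symmetric, so $\gamma(L_0)=1-2^{-d}$. The projection onto the column space has constant diagonal, so the coherence is $1$.

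We now compute the singular values. For $w\in\F_2^d$, let $\chi_w$ be the vector with entries $(-1)^{w\cdot s}$. Let $F_w$ be the matrix with entries
\begin{align*}
[F_w]_{x,y}=(-1)^{x\cdot y+(A^Tw)\cdot(x\circ y)}.
\end{align*}
The indicator of $S$ equals $2^{-d}\sum_w(-1)^{w\cdot(s+t+A(x\circ y))}$. Hence
\begin{align*}
L_0=F_0\otimes\chi_0\chi_0^T,\qquad L_1=-\sum_{w\neq0}F_w\otimes\chi_w\chi_w^T.
\end{align*}
Let $h_w$ be the Hamming weight of $A^Tw$. Then $F_w$ is a Kronecker product of
\begin{align*}
h_w\textrm{ copies of }\begin{bmatrix}1&1\\1&1\end{bmatrix}\textrm{ and }\ell-h_w\textrm{ copies of }\begin{bmatrix}1&1\\1&-1\end{bmatrix}.
\end{align*}
So $F_w$ has $2^{\ell-h_w}$ nonzero singular values, all equal to $2^{(\ell+h_w)/2}$. The vectors $\chi_w$ are orthogonal with squared norm $2^d$. Put $\sigma=2^{d+\ell/2}$. It follows that $L_0$ has $2^\ell$ singular values equal to $\sigma$, and that each $w\neq0$ contributes to $L_1$ exactly $2^{\ell-h_w}$ singular values equal to $2^{h_w/2}\sigma$.

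Concavity and $\varphi(0)=0$ give $\varphi(\lambda\sigma)\leq\lambda\varphi(\sigma)$ for $\lambda\geq1$. Therefore
\begin{align}\label{eq:theta}
\frac{\sum_i\varphi(\sigma_i(L_1))}{\sum_i\varphi(\sigma_i(L_0))}\leq\theta(A):=\sum_{w\neq0}2^{-h_w/2},
\end{align}
with equality for the nuclear norm.

Finally, we use the usual averaging argument for linear codes. If $A$ is uniformly random, then $A^Tw$ is uniform on $\F_2^\ell$ for each $w\neq0$. So
\begin{align*}
\mathbb E\,\theta(A)=(2^d-1)\left(\frac{1+2^{-1/2}}2\right)^{\ell}=(2^d-1)2^{-\alpha\ell}<1.
\end{align*}
Some $A$ thus has $\theta(A)<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nn}}
\begin{proof}
Let $\Delta\neq0$ be supported on $S$. By Lemma~\ref{lem:basic},
\begin{align}\label{eq:split}
\|\Delta^\bot\|_F^2\geq(1-2\epsilon)\|\Delta\|_F^2,\quad\|\Delta-\Delta^\bot\|_F^2\leq2\epsilon\|\Delta\|_F^2.
\end{align}
In particular $\Delta^\bot\neq0$. We verify the hypothesis of Lemma~\ref{lem:subgrad} in each of the two cases.

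\subsubsection{Case 1: condition~\eqref{eq:nncond} holds}
Let $G=\mathcal P_S(U_0V_0^T)$, let $v_j^T$ be the $j$th row of $V_0$, and let $M_j=[U_0]_{S^j,:}$. Definition~\ref{def:gamma} gives $\|M_j\|^2\leq\epsilon$ and $\sum_{j\in S_i}\|v_j\|_2^2\leq\epsilon r_0$. Hence
\begin{align*}
\|G\|_F^2=\sum_j\|M_jv_j\|_2^2\leq\epsilon r_0.
\end{align*}
For unit vectors $x$ and $y$, the Cauchy--Schwarz inequality gives
\begin{align*}
x^TGy&=\sum_j[y]_j\,[x]_{S^j}^TM_jv_j\\
&\leq\sqrt\epsilon\,\Big(\sum_j\|v_j\|_2^2\,\|[x]_{S^j}\|_2^2\Big)^{1/2}\\
&=\sqrt\epsilon\,\Big(\sum_i[x]_i^2\sum_{j\in S_i}\|v_j\|_2^2\Big)^{1/2}\leq\epsilon\sqrt{r_0}.
\end{align*}
So $\|G\|\leq\epsilon\sqrt{r_0}$. Since $G$ is supported on $S$,~\eqref{eq:split} applies to it as well and gives $\|G-G^\bot\|_F\leq\epsilon\sqrt{2r_0}$. Now
\begin{align*}
\langle U_0V_0^T,\Delta\rangle=\langle G,\Delta\rangle=\langle G,\Delta^\bot\rangle+\langle G-G^\bot,\Delta-\Delta^\bot\rangle.
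\end{align*}
By~\eqref{eq:split}, the absolute value of this quantity is at most
\begin{align*}
\epsilon\sqrt{r_0}\,\|\Delta^\bot\|_*+\epsilon\sqrt{2r_0}\sqrt{\frac{2\epsilon}{1-2\epsilon}}\,\|\Delta^\bot\|_F,
\end{align*}
which is less than $\|\Delta^\bot\|_*$ by~\eqref{eq:nncond}. If $\epsilon<1/(3\sqrt{r_0})$, then $\epsilon/(1-2\epsilon)<1$, so~\eqref{eq:nncond} holds.

\subsubsection{Case 2: $r_0=1$}
Write $U_0=u$ and $V_0=v$, with entries $u_i$ and $v_j$ and supports $\mathcal I$ and $\mathcal J$. Put $p_i=u_i^2$ and $q_j=v_j^2$, and let $p(\cdot)$ and $q(\cdot)$ denote sums over sets. View $\mathcal E=\Omega\cap(\mathcal I\times\mathcal J)$ as a bipartite graph. Since $\epsilon<1/2$, every nonempty rectangle $\mathcal I'\times\mathcal J'\subseteq\mathcal I\times\mathcal J$ disjoint from $\mathcal E$ has
\begin{align}\label{eq:rect}
p(\mathcal I')<1/2\quad\textrm{and}\quad q(\mathcal J')<1/2.
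\end{align}
It follows that $\mathcal E$ has no isolated vertex. It is also connected, since otherwise $\mathcal I$ would split into two sets, each of weight less than $1/2$.

We use the weighted form of Hall's theorem~\cite{Gale}: nonnegative weights $p'$ and $q'$ with a common total $c$ are the marginals of a nonnegative array on $\mathcal E$ if and only if $p'(\mathcal I')+q'(\mathcal J')\leq c$ for all rectangles as above. By~\eqref{eq:rect}, $p$ and $q$ satisfy these inequalities strictly. We may therefore place a small positive mass on every edge and apply the theorem to the remaining marginals. This gives an array $\pi$ with marginals $p$ and $q$ that is positive on all of $\mathcal E$.

Let $[\Lambda]_{ij}=\pi_{ij}/(u_iv_j)$ on $\mathcal E$ and $0$ elsewhere. Then $\Lambda v=u$ and $\Lambda^Tu=v$, so $R=\Lambda-uv^T$ satisfies $R=R^\bot$. Take unit vectors $x\perp u$ and $y$, and put $\xi_i=[x]_i/u_i$ and $\zeta_j=[y]_j/v_j$. Then
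\begin{align*}
2x^TRy&=2\sum_{\mathcal E}\pi_{ij}\xi_i\zeta_j\\
&=\|[x]_{\mathcal I}\|_2^2+\|[y]_{\mathcal J}\|_2^2-\sum_{\mathcal E}\pi_{ij}(\xi_i-\zeta_j)^2\leq2.
\end{align*}
Equality would force $x$ to be supported on $\mathcal I$ and, by connectedness, $\xi$ to be constant. This contradicts $x\perp u$. Hence $\|R\|<1$. Since $\langle\Lambda,\Delta\rangle=0$,
\begin{align*}
|\langle uv^T,\Delta\rangle|=|\langle R,\Delta^\bot\rangle|<\|\Delta^\bot\|_*,
\end{align*}
as required.
\end{proof}

\section{Explicit Examples}
The construction of Section~\ref{sec:fail} works for every $A$ with $\theta(A)<1$, and small instances can be checked by hand. For $d=\ell=1$ and $A=[1]$, the set $S$ is the support of the Popescu--Rohrlich box~\cite{PR}. For $d=2$ and $d=3$, let the columns of $A$ be all nonzero vectors of $\F_2^d$, followed by a second copy of the $d$ unit vectors. Then $h_w=2^{d-1}+|w|$, where $|w|$ is the Hamming weight. So~\eqref{eq:theta} gives
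\begin{align*}
\frac{\|L_1\|_*}{\|L_0\|_*}=2^{-2^{d-2}}\big((1+2^{-1/2})^d-1\big).
\end{align*}
Table~\ref{tb:ex} lists these instances. Its last row is an explicit counterexample to~\cite[Theorem~4.2]{LLYW}. By Theorem~\ref{thm:main}, program~\eqref{eq:sdp} recovers $L_0$ in the last two rows.

\begin{table}[h]
\caption{Instances on which nuclear norm and rank minimization fail. All values come from the formulas above.}\label{tb:ex}
\centering
\begin{tabular}{cccccc}\hline
$(d,\ell)$&order&$\gamma(L_0)$&rank $L_0$&rank $L_1$&$\|L_1\|_*/\|L_0\|_*$\\\hline
$(1,1)$&4&$1/2$&2&1&0.7071\\
$(2,5)$&128&$3/4$&32&10&0.9571\\
$(3,10)$&8192&$7/8$&1024&152&0.9937\\\hline
\end{tabular}
\end{table}

\section{Conclusion}
A relative condition number above $1/2$ guarantees exact and stable completion in polynomial time, at every rank, and no smaller threshold guarantees even uniqueness. Nuclear norm minimization reaches this threshold at rank one, but it has no guarantee independent of the rank. The exact exponent in~\eqref{eq:eps} remains open. We have not tested~\eqref{eq:sdp} numerically, and a solver for large matrices remains to be developed.

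\end{document}
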